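\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Sg}{\mathcal S}
\newcommand{\PD}{\mathcal P}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\type}{\mathsf{type}}

\begin{document}

\title{Deciding Wadge Reducibility for\\ Deterministic Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deciding Wadge Reducibility for Deterministic Pushdown Automata}
\institute{}
\maketitle

\begin{abstract}
An $\omega$-language is \emph{Wadge reducible} to another if it is the preimage of the other under a continuous map. Duparc showed that the resulting hierarchy of deterministic context-free $\omega$-languages has length $\omega^{\omega^2}$, but its decidability has remained open. We prove that it is decidable, and we determine the complexity. The Wadge degree of a deterministic pushdown automaton can be computed in polynomial space, and Wadge reducibility between two such automata is PSPACE-complete. If the acceptance conditions use $d$ colours, the problem can be solved in time $n^{2^{O(d)}}$, and under the Exponential Time Hypothesis the exponent must grow exponentially with $d$. Our method comes from reactive synthesis. A Wadge game is a \emph{separated} game, in which each player moves in a graph of their own. We extend the \emph{delay property} of finite separated games to pushdown graphs, and use it to reduce the problem to a system of ordinal inequalities that is solved one strongly connected component at a time.
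\end{abstract}

\section{Introduction}\label{sec:intro}

We study when the behaviours of one recursive program can be translated, online, into behaviours of another. Suppose, for example, that each of two deterministic pushdown monitors classifies infinite executions as good or bad. A translator reads an execution of the first system and writes one of the second. It may lag behind, but it must keep writing, and its output must be good exactly when its input is. If a translator exists, the first property is topologically no more complex than the second. The resulting order is the Wadge hierarchy~\cite{Wadge}, which refines the Borel hierarchy.

Formally, the problem is this. Given deterministic pushdown automata (DPDAs) for $L\subseteq\Sigma^\omega$ and $L'\subseteq(\Sigma')^\omega$, decide whether
\[ L=f^{-1}(L')\quad\text{for some continuous } f:\Sigma^\omega\to(\Sigma')^\omega. \]
For finite automata the problem was solved by Wagner~\cite{Wagner}, and polynomial time suffices~\cite{WY}. For DPDAs, the degrees that occur were determined by Duparc~\cite{DFR,Dup03}, but that description gives no way to find the degree of a given automaton. Finkel records the effectiveness of this hierarchy as an open question~\cite{Fin06}; see also~\cite{FinSurvey}. He settled the case of real-time automata with one blind counter~\cite{Fin01}. For all DPDAs, a much coarser invariant, the parity index, is known to be computable~\cite{Loding}.

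The problem amounts to solving a game with two stacks, one for each player, so algorithms for pushdown games do not apply. However, neither player can restrict the moves of the other. Amram et al.~\cite{ABFTVW} call such games \emph{separated}, and they solve finite separated games by means of a \emph{delay property}: a player loses nothing by travelling around a strongly connected component (SCC) and catching up later. This lets them classify each SCC in isolation, which leaves a weak game that is solved by backward induction.

We carry this idea over to pushdown graphs. The obstacle is that a loop of a pushdown automaton may grow the stack, and the new symbols may cut off access to the old ones. We therefore replace the automaton by a grammar that guesses which pushes will be popped, and show that the guessing preserves the ranks that we have to compute. In the grammar, whatever a loop leaves behind can be erased, so the loop costs only a delay. We can then classify SCCs in isolation, and the remaining weak problem is a system of inequalities over the ordinals. Repeating this a linear number of times gives the Wadge degree.

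Our results hold for parity, Rabin, Streett, Muller and GR($k$) acceptance. For automata of size $n$ with $d$ colours, we compute the Wadge degree in polynomial space, and also in time $n^{2^{O(d)}}$ (Theorem~\ref{thm:main}). Wadge reducibility is PSPACE-complete, and it is P-complete for every fixed $d\ge1$. Under the Exponential Time Hypothesis it cannot be decided in time $f(d)\,n^{o(2^d)}$ (Theorem~\ref{thm:lower}).

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:invariants} describes the invariants that determine a Wadge degree. Section~\ref{sec:grammars} translates automata into grammars. Section~\ref{sec:overview} outlines the algorithm and proves the delay property, and Section~\ref{sec:algorithms} gives the algorithm in full. Lower bounds are in Section~\ref{sec:lower}. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and further questions. The purely topological proofs are in the appendix.

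\section{Preliminaries}\label{sec:prelim}

\subsubsection{General Definitions.}
A \emph{signed space} is a closed, possibly empty, set $K\subseteq\Sigma^\omega$, with $\Sigma$ finite, together with a Borel map that gives each point a sign $+$ or $-$. Closed subsets inherit their signs, and $-K$ is $K$ with all signs flipped. A \emph{cylinder} of $K$ is a set $K\cap u\Sigma^\omega$. A \emph{reduction} is a continuous map that preserves signs, and $K\le K'$ means that there is a reduction from $K$ to $K'$. We view a Borel language $L$ as the space $\Sigma^\omega$ with sign $+$ exactly on $L$, so that $\le$ is Wadge reducibility. \emph{Wadge's Lemma}~\cite[Theorem~21.14]{Kechris} states that $K\le K'$ or $K'\le -K$, for all signed spaces $K,K'$.

Recall that the ordinal sum $\alpha+\beta$ is nondecreasing in $\alpha$, and is strictly increasing and continuous in $\beta$.

\subsubsection{Arenas and Pushdown Automata.}
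Fix $d$ \emph{colours} and a Boolean formula $\varphi$ over them. A set of colours has sign $+$ if it satisfies $\varphi$, and sign $-$ otherwise. An \emph{arena} is a countable directed multigraph of bounded out-degree, in which each edge carries a set of colours. Dead ends are allowed. An infinite path has the sign of the set of colours that it sees infinitely often. The infinite paths from a vertex $v$ form a signed space $[v]$.

Our DPDAs may have $\varepsilon$-moves, and their acceptance is given by such a formula over colours on the transitions. In polynomial time, and with one more colour, a DPDA can be made complete and free of infinite sequences of $\varepsilon$-moves~\cite{CG,Loding}. Its language is then isomorphic, as a signed space, to $[c_0]$, where $c_0$ is the initial vertex of its configuration graph. We may therefore forget the input letters. By storing the top stack symbol in the control state and splitting transitions, we may assume that $c_0=(q_0,\varepsilon)$ and that each transition is \emph{internal}, a \emph{push} or a \emph{pop}, acting respectively as
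\[ (q,w)\to(q',w),\qquad (q,w)\to(q',\gamma w),\qquad (q,\gamma w)\to(q',w). \]

\subsubsection{Hardness and Level.}
For $k\ge1$ and a sign $s$, let $P_k^s$ be the space $\{1,\dots,k\}^\omega$ in which $x$ has sign $s$ iff $k-\limsup x$ is even. For $k>1$, both $P_{k-1}^+$ and $P_{k-1}^-$ reduce to $P_k^s$. We call $K$ \emph{$(k,s)$-hard} if $P_k^s\le K$. If $K$ is not $(k,s)$-hard, then $K\le P_k^{-s}$ by Wadge's Lemma. The \emph{level} of $K$ is the supremum of those $k$ for which $K$ is $(k,+)$-hard or $(k,-)$-hard. Only the empty space has level $0$. The next three lemmas are proved in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:baire}
If $K$ is $(k,s)$-hard and its points of sign $s$ are covered by countably many closed subsets of $K$, then one of these subsets is $(k,s)$-hard. Moreover, $P_k^{-s}$ is not $(k,s)$-hard.
\end{lemma}

\begin{lemma}\label{lem:travel}
Let $K\ne\emptyset$. If the points of sign $s$ are comeager in $K$, and every nonempty cylinder of $K$ is $(k,-s)$-hard, then $K$ is $(k+1,s)$-hard.
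\end{lemma}

\begin{lemma}\label{lem:lift}
If there is a reduction from $K$ \emph{onto} $K'$, then $K$ is $(k,s)$-hard iff $K'$ is.
\end{lemma}

\section{Invariants of Wadge Games}\label{sec:invariants}

This section gives a topological form of Wagner's invariants~\cite{Wagner}, which does not refer to an automaton. Proofs are in Appendices~\ref{app:layers} and~\ref{app:rank}.

\begin{definition}
Fix $k\ge1$. The \emph{layers} $K^s_\alpha$ of $K$, for signs $s$ and ordinals $\alpha$, are defined as follows.
\begin{itemize}
\item $K_0^s=K$, and $K^s_\lambda=\bigcap_{\alpha<\lambda}K^s_\alpha$ for a limit $\lambda$.
\item $K^s_{\alpha+1}$ consists of those $x\in K^{-s}_\alpha$ such that every cylinder of $K_\alpha^{-s}$ containing $x$ is $(k,s)$-hard.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item The layers are closed, and $K^s_\beta\subseteq K^t_\alpha$ for all $\alpha<\beta$ and all signs $s,t$.
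\item $K^s_{\alpha+1}\ne\emptyset$ iff $K_\alpha^{-s}$ is $(k,s)$-hard.
\item If $O\subseteq K$ is clopen, then $O^s_\alpha=O\cap K^s_\alpha$.
\item A reduction $f:K\to K'$ satisfies $f(K^s_\alpha)\subseteq (K')^s_\alpha$, with equality if $f$ is onto.
\item If $K$ has level at most $k$, then $K^+_\alpha=K^-_\alpha=\emptyset$ for some countable $\alpha$.
\end{enumerate}
\end{lemma}

In an arena, the sign of a path does not depend on any finite prefix. Items 1 and 3 therefore give the following.

\begin{corollary}\label{cor:local}
A finite path from $v$ to $v'$ extends to a point of $[v]^s_\alpha$ iff $[v']^s_\alpha\neq\emptyset$. An infinite path from $v$ lies in $[v]^s_\alpha$ iff $[v']^s_\alpha\ne\emptyset$ for all of its vertices $v'$.
\end{corollary}

Let $K$ have finite level $k\ge1$, and take the layers for this $k$. By compactness there is a greatest $\alpha$ with $K^s_\alpha\ne\emptyset$. We call it the \emph{rank} $r^s(K)$. If both ranks equal $\alpha$, the \emph{derivative} of $K$ is $\partial K=K^+_\alpha\cap K^-_\alpha$. Its level is less than $k$, by Lemma~\ref{lem:layers}(2).

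\begin{definition}\label{def:degree}
Put $\ord(\emptyset)=0$ and $\type(\emptyset)=\pm$. If $K$ has finite level $k\ge1$, let $\alpha=\max(r^+(K),r^-(K))\ge1$, and put
\[
(\ord(K),\type(K))=
\begin{cases}
(\omega_1^{k-1}\cdot\alpha,\ s)&\text{if } r^s(K)>r^{-s}(K),\\
(\omega_1^{k-1}\cdot\alpha+\ord(\partial K),\ \type(\partial K))&\text{if } r^+(K)=r^-(K).
\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:compare}
For $K,K'$ of finite level, $K\le K'$ iff either $\ord(K)<\ord(K')$, or $\ord(K)=\ord(K')$ and $\type(K')\in\{\type(K),\pm\}$.
\end{theorem}

Thus the pair $(\ord,\type)$ names the Wadge degree, and $K$ is self-dual, that is $K\le -K$, iff its type is $\pm$. The usual numbering is easy to recover. Number the dual pairs of non-self-dual Borel degrees increasingly by the ordinals $1,2,\dots$, and give a self-dual degree the number of the pair just below it. We call this number the \emph{Wadge rank}.

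\begin{proposition}\label{prop:rank}
Let $L$ have finite level. If $\ord(L)=\lambda+j$, where $\lambda$ is a limit of cofinality $\omega$ and $1\le j<\omega$, then $L$ has Wadge rank $\lambda+(j-1)$. Otherwise it has Wadge rank $\ord(L)$.
\end{proposition}

\section{From Pushdown Automata to Grammars}\label{sec:grammars}

Fix a DPDA $\PD$ with control states $Q$. Definition~\ref{def:degree} requires us to handle closed subspaces of $[c_0]$, and we describe them by finite automata that read the stack.

A \emph{stack automaton} $\A$ is a nondeterministic finite automaton with states $T$, an initial state $\tau_0$, and a set $\Acc\subseteq Q\times T$. It accepts $(q,w)$ if some run on $w$, read from bottom to top, ends in a state $\tau$ with $(q,\tau)\in\Acc$. Let $U(\A)$ be the set of accepted configurations that are reachable from $c_0$. We call $\A$ \emph{proper} if every reachable configuration with a successor in $U(\A)$ lies in $U(\A)$. A proper $\A$ \emph{presents} the space of infinite paths from $c_0$ that stay in $U(\A)$. A one-state automaton presents $[c_0]$. The product of two proper automata is proper, and it presents the intersection of their spaces.

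A \emph{grammar} is a finite set of symbols with finitely many rules $X\to u$, where $u$ is a word of at most two symbols. Each rule carries a set of colours. The arena of the grammar has the words as vertices, and an edge $Xw\to uw$ for each rule $X\to u$ and each word $w$. Its paths are called \emph{derivations}. A word is \emph{erasable} if it derives $\varepsilon$.

\begin{definition}
A grammar is \emph{tame} if its symbols are partitioned into \emph{returning} symbols $R$ and \emph{base} symbols $N$, such that:
\begin{itemize}
\item every returning symbol is erasable, and its right-hand sides lie in $R^*$;
\item the right-hand sides of base symbols lie in $N\cup RN$.
\end{itemize}
A \emph{position} is a word in $R^*N$.
\end{definition}

Let $\A$ present $F$. We build a tame grammar $\G(\A)$ by the usual triple construction. A returning symbol $[q,\gamma,p]$ says that the state is $q$, the top of the stack is $\gamma$, and this $\gamma$ is to be popped with target state $p$. A base symbol $(q,\tau)$ says that the state is $q$, no current stack symbol is to be popped, and $\A$ can reach $\tau$ on the stack. The rules are as follows.
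\[
\begin{array}{l@{\qquad}l}
\text{Transition from $q$ to $q'$}&\text{Rules}\\ \hline
\text{internal}&[q,\gamma,p]\to[q',\gamma,p],\qquad (q,\tau)\to(q',\tau)\\
\text{pop }\gamma&[q,\gamma,q']\to\varepsilon\\
\text{push }\delta&[q,\gamma,p]\to[q',\delta,p'][p',\gamma,p],\qquad (q,\tau)\to[q',\delta,p](p,\tau),\\
&(q,\tau)\to(q',\tau')\ \text{ if $\A$ moves from $\tau$ to $\tau'$ on $\delta$}
\end{array}
\]
The transition is the \emph{origin} of these rules and gives them its colours. The start symbol is $X_0=(q_0,\tau_0)$. We delete first the non-erasable triples, then the pairs that derive no pair in $\Acc$, and then the symbols that occur in no word derivable from $X_0$. Rules that mention a deleted symbol are deleted too. If $X_0$ is deleted, we put $[X_0]=\emptyset$.

\begin{lemma}\label{lem:cover}
Replacing each rule by its origin is a reduction from $[X_0]$ onto $F$.
\end{lemma}

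\begin{proof}
By induction on its length, a finite derivation from $X_0$ ends in a position
\[ [p_0,\gamma_1,p_1]\cdots[p_{i-1},\gamma_i,p_i]\,(p_i,\tau),\qquad i\ge0, \]
and its origin is a path from $c_0$ to some $(p_0,\gamma_1\cdots\gamma_iw)$, where $\A$ can reach $\tau$ on $w$. The derivation can be prolonged to a pair in $\Acc$, which prolongs the path to an accepted configuration. Since $\A$ is proper, the path stays in $U(\A)$. So the map is a reduction into $F$.

Conversely, every finite path from $c_0$ to an accepted configuration is the origin of a derivation that ends in $\Acc$. Use triples for the pushes that are popped within the path, and follow an accepting run of $\A$ for the other pushes. By K\"onig's Lemma, every point of $F$ is the origin of an infinite derivation.\qed
\end{proof}

By Lemmas~\ref{lem:lift} and~\ref{lem:layers}(4), the spaces $[X_0]$ and $F$ have the same level and the same ranks. Their derivatives need not correspond, since a surjection need not preserve intersections. We therefore return to $\PD$ whenever we take a derivative.

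\section{Overview for Computing Wadge Degrees}\label{sec:overview}

\subsection{Algorithm Overview and Intuition}

The algorithm follows Definition~\ref{def:degree}. It works in rounds, starting with $F=[c_0]$. Given an automaton $\A$ that presents $F$, a round does three things.
\begin{enumerate}
\item It finds which spaces $P_k^s$ can be played in each SCC of $\G(\A)$, and \emph{marks} the symbols accordingly. This gives the level of $F$.
\item It computes the two ranks of $F$, by counting alternations between positive and negative marks.
\item If the ranks are equal, it builds an automaton that presents $\partial F$.
\end{enumerate}

The count in the second step is transfinite. Consider a rejecting state that pushes any number of symbols and may then move to one of two states, with an accepting and a rejecting self-loop respectively. Each move between these two states pops a symbol. Here the level is $1$. A path that stops pushing has finitely many alternations left, so it lies in only finitely many layers. The path that pushes forever lies in all layers of index at most $\omega$, and it is rejecting. Hence $\ord=\omega+1$ and $\type=-$.

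As the example shows, SCCs of the arena itself are too small, since the pushing loop never returns to a configuration. We use SCCs of symbols instead. The \emph{head graph} of a grammar $\G$, tame or not, has an edge from $Y$ to $Z$ whenever there is a rule $Y\to uZv$ with $u$ erasable.

\begin{definition}
Let $X$ be a symbol of $\G$, and let $S$ be its SCC in the head graph. The \emph{loop grammar} $\G^X$ consists of:
\begin{itemize}
\item the erasable symbols of $\G$, with all rules whose right-hand side is erasable;
\item a fresh symbol $\bar Y$ for each $Y\in S$, with a rule $\bar Y\to u\bar Z$ for each rule $Y\to uZv$ of $\G$ such that $Z\in S$ and $u$ is erasable.
\end{itemize}
Rules keep their colours, and we retain only the symbols that occur in words derivable from $\bar X$. The symbol $X$ is \emph{$(k,s)$-marked} if the space $[\bar X]$ of $\G^X$ is $(k,s)$-hard.
\end{definition}

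For any word $w$, a derivation from $\bar X$ in $\G^X$ is copied, rule by rule, by a derivation from $Xw$ in $\G$. Let $\Loop(Xw)\subseteq[Xw]$ be the set of copies of infinite derivations. It is the image of $[\bar X]$ under a reduction, so it is closed. By Lemma~\ref{lem:lift}, it is $(k,s)$-hard iff $X$ is $(k,s)$-marked. The next lemma replaces the fact that a path in a finite graph ends up in an SCC.

\begin{lemma}\label{lem:localize}
Let $z$ be a word of any grammar. If a closed set $H\subseteq[z]$ is $(k,s)$-hard, then some derivation in $H$ visits a word whose first symbol is $(k,s)$-marked.
\end{lemma}

\begin{proof}
In an infinite derivation $z_0,z_1,\dots$, call $i$ a \emph{step} if $|z_j|\ge|z_i|$ for all $j\ge i$. There are infinitely many steps. From one step to the next, the derivation applies a rule $Y\to uZv$ and then erases $u$, which may be empty. So the first symbols at the steps follow a path in the head graph, and from some step on they stay in one SCC. If the word at that step is $Xw$, the rest of the derivation lies in $\Loop(Xw)$.

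Hence $H$ is covered by the countably many closed sets $\pi\cdot\Loop(Xw)$, where $\pi$ is a finite derivation from $z$ to $Xw$. By Lemma~\ref{lem:baire}, one of them meets $H$ in a $(k,s)$-hard set. The corresponding $X$ is $(k,s)$-marked, and some derivation in $H$ visits $Xw$.\qed
\end{proof}

\subsection{The Delay Property}\label{sec:delay}

To make use of a mark, a player must travel in $\Loop(Xw)$ for as long as the opponent demands, and must still be able to continue as if from $Xw$. We show that this is possible in a tame grammar. As in~\cite{ABFTVW}, we begin with a single delay.

\begin{lemma}\label{lem:onedelay}
If $y$ is erasable, then $[Xw]\le[Xyw]$.
\end{lemma}

\begin{proof}
Copy the given derivation. If it ever erases the leading $X$ and so reaches $w$, the copy has reached $yw$. At that moment insert a fixed derivation that erases $y$, and then resume copying. This map is continuous. It inserts only finitely many edges, so it preserves signs.\qed
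\end{proof}

\begin{theorem}[Delay Property]\label{thm:delay}
Let $Xw$ be a position of a tame grammar. Every word $z$ visited by a derivation in $\Loop(Xw)$ satisfies $[Xw]\le[z]$. Consequently, every nonempty layer of $[Xw]$ contains $\Loop(Xw)$.
\end{theorem}

\begin{proof}
The word $z$ has the form $uZvw$, where $X$ derives $uZv$, the word $u$ is erasable, and $Z$ is in the SCC of $X$. Erasing $u$ and following a path from $Z$ to $X$ in the head graph, we see that $uZv$ derives some $Xy$. Then $X$ derives $Xy$ as well. If $X$ is returning, then $y\in R^*$, and if $X$ is a base symbol, then $y=\varepsilon$. In both cases $y$ is erasable. So $[Xw]\le[Xyw]\le[z]$, by Lemma~\ref{lem:onedelay} and because $z$ derives $Xyw$.

If $[Xw]^s_\alpha\ne\emptyset$, then $[z]^s_\alpha\ne\emptyset$ for all such $z$, by Lemma~\ref{lem:layers}(4). Now apply Corollary~\ref{cor:local}.\qed
\end{proof}

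It follows that the layers depend on the colours only through the marks.

\begin{corollary}\label{cor:weak}
Let $z$ be a position of a tame grammar. Then $[z]^s_{\alpha+1}\ne\emptyset$ iff $z$ derives a position $Xw$ such that $X$ is $(k,s)$-marked and $[Xw]^{-s}_\alpha\ne\emptyset$.
\end{corollary}

\begin{proof}
If $[z]^s_{\alpha+1}\neq\emptyset$, then $[z]^{-s}_\alpha$ is $(k,s)$-hard, and we apply Lemma~\ref{lem:localize} and Corollary~\ref{cor:local}. Conversely, by Theorem~\ref{thm:delay}, the layer $[Xw]_\alpha^{-s}$ contains the $(k,s)$-hard set $\Loop(Xw)$. So $[Xw]^s_{\alpha+1}\neq\emptyset$, and hence $[z]^s_{\alpha+1}\ne\emptyset$.\qed
\end{proof}

\section{Algorithms for Computing Wadge Degrees}\label{sec:algorithms}

We now give the three steps of a round, and then bound the cost of all rounds.

\subsection{Marking the SCCs}

For a colour $a$, let $\G-a$ be $\G$ without the rules that carry $a$. If $\bar X$ has no rule in $\G^X$, then $X$ has no mark. Otherwise the following recursion applies.

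\begin{lemma}\label{lem:marks}
Let $X$ be a symbol of any grammar $\G$, and suppose that $\bar X$ has a rule. Let $\Col$ be the set of colours that occur in $\G^X$, and let $s$ be its sign.
\begin{enumerate}
\item $X$ is $(k,s)$-marked iff $k=1$ or $X$ is $(k-1,-s)$-marked.
\item $X$ is $(k,-s)$-marked iff, for some $a\in\Col$, some symbol is $(k,-s)$-marked in the grammar $\G^X-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every word derivable from $\bar X$ derives $\bar X$ again, and every symbol of $\G^X$ is the first symbol of such a word. So $[\bar X]$ is nonempty, and each of its nonempty cylinders contains a copy of $[\bar X]$. Moreover, the derivations that see every colour of $\Col$ infinitely often form a dense $G_\delta$ set, and they have sign $s$. Item 1 now follows from Lemma~\ref{lem:travel} and from $P_{k-1}^{-s}\le P_k^s$.

For item 2, a derivation of sign $-s$ eventually avoids some $a\in\Col$. So these derivations are covered by countably many closed sets, each a copy of a space $[z]$ of some grammar $\G^X-a$. If $[\bar X]$ is $(k,-s)$-hard, then so is one of these spaces, by Lemma~\ref{lem:baire}. Lemma~\ref{lem:localize} then gives a marked symbol. Conversely, let $Y$ be $(k,-s)$-marked in $\G^X-a$, and let $\bar X$ derive $Yw$. The set $\Loop(Yw)$ of $\G^X-a$ is $(k,-s)$-hard, and it reduces to $[\bar X]$.\qed
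\end{proof}

Each use of item 2 removes a colour. So the recursion terminates, and by induction on $d$ there are no marks with $k>d+1$. In $\G(\A)$, every symbol is the first symbol of a word derivable from $X_0$. By Lemmas~\ref{lem:lift}, \ref{lem:cover} and~\ref{lem:localize}, we obtain the following.

\begin{corollary}\label{cor:level}
The level of $F$ is the greatest $k$ for which $\G(\A)$ has a $(k,+)$-marked or $(k,-)$-marked symbol, and it is $0$ if there is no mark. It is at most $d+1$.
\end{corollary}

\subsection{Computing the Ranks}\label{sec:ranks}

Let $F$ have level $k\ge1$. We now add to $\G(\A)$ the sign of the mark that is awaited next.

\subsubsection{The Signed Grammar.}
The grammar $\Sg$ has symbols $\langle s,X,t\rangle$, where $s$ is a sign and $X$ is a symbol of $\G(\A)$. If $X$ is returning, then $t$ is a sign, namely the one awaited after $X$ is erased. If $X$ is a base symbol, then $t$ is a dummy value $*$. The rules are
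\[
\begin{array}{l@{\qquad}l}
\langle s,X,s\rangle\to\varepsilon&\text{for each rule }X\to\varepsilon,\\
\langle s,X,t\rangle\to\langle s,Y,t\rangle&\text{for each rule }X\to Y,\\
\langle s,X,t\rangle\to\langle s,Y,t'\rangle\langle t',Z,t\rangle&\text{for each rule }X\to YZ,\\
\langle s,X,t\rangle\to\langle -s,X,t\rangle&\text{if $X$ is $(k,s)$-marked.}
\end{array}
\]
Rules of the last kind are called \emph{ticks}. We delete the non-erasable symbols with $t\ne*$, which makes $\Sg$ tame. Every $\langle s,X,s\rangle$ survives. An \emph{$s$-signing} of a position $Y_1\cdots Y_m$ is a word of surviving symbols of the form
\[ \langle s,Y_1,t_1\rangle\langle t_1,Y_2,t_2\rangle\cdots\langle t_{m-1},Y_m,*\rangle. \]
Each position has at least one $s$-signing, and only finitely many. The only $s$-signing of $X_0$ is $X_0^s=\langle s,X_0,*\rangle$.

Signings can be \emph{pulled back}. If $z\to z'$, then every $s$-signing of $z'$ results from an $s$-signing of $z$ by a corresponding rule of $\Sg$. If the first symbol of $z$ is $(k,s)$-marked, then every $(-s)$-signing of $z$ results from an $s$-signing by a tick. In both cases the required left-hand side survives, because it is a base symbol or has an erasable right-hand side.

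We define the \emph{value} of a word $\zeta$ of $\Sg$ as its rank with respect to ticks. Always $\val(\zeta)\ge0$. We have $\val(\zeta)\ge\alpha+1$ if some derivation from $\zeta$ contains a tick and ends in a word of value at least $\alpha$. For a limit $\lambda$, we have $\val(\zeta)\ge\lambda$ if $\val(\zeta)\ge\alpha$ for all $\alpha<\lambda$. So a value is an ordinal or $\infty$. Values do not increase along a derivation, and an ordinal value drops at each tick.

\begin{lemma}\label{lem:value}
For a position $z$ and $\alpha\ge1$, we have $[z]^s_\alpha\ne\emptyset$ iff some $s$-signing of $z$ has value at least $\alpha$. In particular, $r^s(F)=\val(X_0^s)$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. The limit case follows from compactness and from the finiteness of the set of signings. Let $\alpha=\beta+1$.

If $[z]^s_\alpha\ne\emptyset$, take $Xw$ as in Corollary~\ref{cor:weak}. Some $(-s)$-signing of $Xw$ has value at least $\beta$, by induction or because $\beta=0$. Pull it back through a tick, and then along the derivation from $z$.

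Conversely, let an $s$-signing of $z$ have value at least $\beta+1$. Cut a witnessing derivation just after its first tick. We get a $(-s)$-signing, of value at least $\beta$, of a position $Xw$ that is derivable from $z$ and in which $X$ is $(k,s)$-marked. Then $[Xw]^{-s}_\beta\ne\emptyset$. This holds by induction if $\beta\ge1$, and because $\Loop(Xw)\ne\emptyset$ if $\beta=0$. Corollary~\ref{cor:weak} completes the proof.\qed
\end{proof}

\begin{lemma}\label{lem:add}
If $\eta$ is erasable, then $\val(\eta\zeta)=\val(\zeta)+\val(\eta)$, where a sum with $\infty$ is $\infty$.
\end{lemma}

\begin{proof}
Every word derivable from $\eta$ is erasable. If $\val(\zeta)=\infty$, the claim is clear, so assume otherwise. Induction on $\alpha$ shows that $\val(\eta)\ge\alpha$ implies $\val(\eta\zeta)\ge\val(\zeta)+\alpha$. For $\alpha=0$ we erase $\eta$, at successors we copy the witnessing derivation, and at limits we use continuity.

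For the upper bound, use induction on $\val(\eta)<\infty$. Consider the word just after the first tick of a derivation from $\eta\zeta$. If $\eta$ was erased before the tick, this word has value below $\val(\zeta)$. Otherwise it is $\eta'\zeta$ with $\val(\eta')<\val(\eta)$, and its value is at most $\val(\zeta)+\val(\eta')$. In both cases the value is below $\val(\zeta)+\val(\eta)$.\qed
\end{proof}

\subsubsection{Backward Induction.}
From now on we keep only the symbols of $\Sg$ that occur in words derivable from $X_0^+$ or $X_0^-$. The ranks of $F$ are ordinals, so by Lemmas~\ref{lem:value} and~\ref{lem:add} these symbols have ordinal values. The values satisfy
\begin{equation}\label{eq:system}
\begin{array}{l@{\qquad}l}
x_A\ge x_B+1&\text{for each tick }A\to B,\\
x_A\ge x_B&\text{for each other rule }A\to B,\\
x_A\ge x_C+x_B&\text{for each rule }A\to BC.
\end{array}
\end{equation}
They form the least ordinal solution. Indeed, any solution extends to words by $x(A_1\cdots A_m)=x_{A_m}+\dots+x_{A_1}$. This quantity does not increase along a derivation and drops at each tick, so it bounds the value.

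We solve~\eqref{eq:system} on the SCCs of the head graph of $\Sg$, starting with the terminal ones. Since $\Sg$ is tame, this graph has an edge from $A$ to every symbol in a right-hand side of $A$.

\begin{lemma}\label{lem:scc}
Let $S$ be an SCC. Every symbol in $S$ has value $b$, where $b$ is the maximum of $0$ and the following ordinals:
\begin{enumerate}
\item the right-hand sides, evaluated at $\val$, of those inequalities~\eqref{eq:system} with $A\in S$ whose right-hand side mentions no symbol of $S$;
\item $\val(C)\cdot\omega$, for each rule $A\to BC$ with $A,B\in S$ and $C\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Values do not increase along edges, so all symbols in $S$ have one value $x$. The inequality $x\ge\val(C)+x$ is equivalent to $x\ge\val(C)\cdot\omega$. Hence $x\ge b$.

Now replace $x$ by $b$ on $S$. The inequalities in items 1 and 2 still hold, as do those with $A\notin S$ and those of the form $x\ge x$. No tick stays in $S$, since $x\ge x+1$ is false. There remain the rules $A\to BC$ with $A,C\in S$. For these, $x\ge x+\val(B)$ forces $\val(B)=0$, so they also hold after the replacement. We thus have a solution, and minimality gives $x=b$.\qed
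\end{proof}

We write ordinals in Cantor normal form with binary coefficients. Let $m$ be the number of returning symbols of $\Sg$. It is polynomial in the size of $\PD$, \emph{independently of $\A$}. By Lemma~\ref{lem:scc}, a nonzero value is a sum of at most two earlier values, an earlier value plus $1$, or an earlier value times $\omega$. So the value of a returning symbol has exponents at most $m$, and its coefficients sum to at most $2^m$. Given the marks, all these values are computed in polynomial time.

Item 2 never applies to base symbols, which gives a simpler description of their values. Form a graph on the base symbols, in which a tick is an edge of weight $1$, any other rule $A\to C$ is an edge of weight $0$, and a rule $A\to BC$ is an edge from $A$ to $C$ of weight $\val(B)$. Then
\begin{equation}\label{eq:path}
\val(A)=\max\{e_\ell+\dots+e_1 \mid \text{some path from $A$ has weights } e_1,\dots,e_\ell\}.
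\end{equation}
Indeed, every path gives a lower bound by~\eqref{eq:system}, and by Lemma~\ref{lem:scc} a path without repeated vertices attains the value. In particular, all ranks are below $\omega^\omega$.

\subsection{Computing the Derivative}\label{sec:derivative}

Suppose that both ranks of $F$ equal $\alpha$. Call a rule $A\to\eta$ of $\Sg$ \emph{tight} if it is not a tick and $\val(A)=\val(\eta)$. A derivation is tight if all of its rules are. By Lemma~\ref{lem:add} and left cancellation, a move $A\zeta\to\eta\zeta$ between words derivable from $X_0^s$ preserves the value iff its rule is tight. So whether a move loses rank does not depend on the rest of the word. Rules of $\Sg$ other than ticks inherit their origins from $\G(\A)$.

\begin{lemma}\label{lem:derivative}
The layer $F^s_\alpha$ is presented by a stack automaton $\A^s$ whose states are symbols of $\Sg$. Hence the product of $\A^+$ and $\A^-$ presents $\partial F$.
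\end{lemma}

\begin{proof}
Let $W$ be the set of configurations visited by paths in $F^s_\alpha$. The space $F$ is the path space of the arena induced on $U(\A)$, and every path from $c_0$ to a vertex of $U(\A)$ stays in that arena. By Corollary~\ref{cor:local}, applied in that arena, $W$ contains every reachable predecessor of its members, and $F^s_\alpha$ is the set of paths from $c_0$ that stay in $W$. So it suffices to accept exactly $W$.

By Corollary~\ref{cor:local} and Lemma~\ref{lem:value}, a finite derivation from $X_0$ extends to a point of $[X_0]^s_\alpha$ iff its last word has an $s$-signing of value at least $\alpha$. Such a signing pulls back to a tick-free derivation from $X_0^s$. Since $\val(X_0^s)=\alpha$, that derivation is tight. Conversely, a tight derivation from $X_0^s$ ends in an $s$-signing of value $\alpha$. By Lemmas~\ref{lem:cover} and~\ref{lem:layers}(4), $W$ is therefore the set of endpoints of the origins of finite tight derivations from $X_0^s$.

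Let $\A^s$ have initial state $X_0^s$ and the following moves:
\begin{itemize}
\item from $A$ to $B$ on $\varepsilon$, for a tight rule $A\to B$ with an internal origin;
\item from $A$ to $C$ on $\varepsilon$, for a tight rule $A\to BC$ such that a tight derivation erases $B$;
\item from $A$ to $B$ on $\delta$, for a tight rule $A\to B$ or $A\to BC$ whose origin pushes $\delta$.
\end{itemize}
A pair $(q,A)$ is accepting if $A$ is a signed version of a symbol $[q,\gamma,p]$ or $(q,\tau)$. In a finite tight derivation from $X_0^s$, group each push that is later popped with everything up to the matching pop. The resulting pieces are exactly the three kinds of moves, and the unpopped pushes spell the final stack from bottom to top. Conversely, every run expands to a tight derivation whose last word begins with the last state of the run. So $\A^s$ accepts $W$. The $\varepsilon$-moves can be removed without adding states.\qed
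\end{proof}

\subsubsection{Final Results.}

\begin{theorem}\label{thm:main}
Let $L$ be accepted by a DPDA of size $n$ with $d$ colours. Then $\ord(L)$, $\type(L)$ and the Wadge rank of $L$ can be computed in space polynomial in $n$. They can also be computed in time $n^{2^{O(d)}}$. Wadge reducibility between two DPDAs is decidable within the same bounds.
\end{theorem}

\begin{proof}
Start with the one-state automaton for $[c_0]$. In each round, find the level by Corollary~\ref{cor:level} and stop if it is $0$. Find the ranks as in Section~\ref{sec:ranks} and stop if they differ. Otherwise continue with the automaton of Lemma~\ref{lem:derivative}. The level drops in each round, so there are at most $d+2$ rounds. They yield $\type(L)$ and the base-$\omega_1$ normal form of $\ord(L)$. Theorem~\ref{thm:compare} and Proposition~\ref{prop:rank} give the remaining outputs.

\emph{Time.} If $\A$ has $M$ states, the next automaton has at most $M^2n^{O(1)}$ states. So all automata, and the grammars $\G(\A)$ and $\Sg$, have size $n^{2^{O(d)}}$. The recursion of Lemma~\ref{lem:marks} has depth $O(d)$. Each of its levels branches polynomially and enlarges the grammar by at most a constant factor. Everything else is polynomial in the size of the grammar. The total is $n^{2^{O(d)}}$.

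\emph{Space.} Here we keep $\A$ deterministic and complete, by applying the subset construction to $\A^+$ and $\A^-$. Suppose that $\A$ reaches $\tau$ on a stack $w$. Every base symbol that $\A^s$ reaches on $w$ is then a signed version of a pair $(q,\tau)$ with this same $\tau$. There are only polynomially many returning symbols. So a state of the next automaton consists of $\tau$ and $n^{O(1)}$ further bits. Thus, in all rounds, states, symbols and rules have names of polynomial length. The same holds in the nested loop grammars, each of which adds at most one bar to a name. In every grammar that arises, the erasable symbols are triples or signed triples, of which there are polynomially many.

We do not store the automata and grammars. We represent each by a procedure that answers queries about names, and we do the same for marks and values. Each procedure calls earlier ones, using a constant number of operations of four kinds:
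\begin{enumerate}
\item quantification over names;
\item reachability in a graph on names;
\item a polynomial-time computation on the erasable symbols, namely of erasability or of their values;
\item the maximization~\eqref{eq:path}.
\end{enumerate}
For the last kind it suffices to consider paths of at most exponential length, and their sums have normal forms of polynomial size. We enumerate the candidate sums, and for each one guess a path while accumulating its weights. By Savitch's Theorem, each operation needs space bounded by a fixed polynomial in $n$, apart from the calls that it makes. There are $O(d)$ rounds, each with a recursion of depth $O(d)$, so calls are nested to depth $O(d^2)$. As $d\le n$, the total space is polynomial.\qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In the time bound, each derivative squares the size of the automaton. We show that this cost is inherent, because $h$ nested derivatives can intersect $2^h$ regular languages.

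Let $D_1,\dots,D_m$ be deterministic finite automata (DFAs), where $m=2^h$ and $h\ge1$. Take the full binary tree of depth $h$, and assign $D_j$ to its $j$th leaf. Give the root and every left child the sign $+$, and every right child the sign $-$. We build two deterministic parity automata with priorities $1,\dots,h+2$, in which a path is accepting if the greatest priority that it sees infinitely often is even.

The finite automaton $\mathcal T$ has the nodes as states and starts at the root. It has edges from each node to its children. A node of depth $i$ and sign $s$ has $i+1$ self-loops with consecutive priorities, the greatest of which is even iff $s=+$. So the paths that stay at this node form a space equivalent to $P_{i+1}^s$.

The DPDA $\PD$ starts in a new state, where it pushes arbitrary letters and may at any time move to the root. It then behaves like $\mathcal T$, except on the edge to the $j$th leaf. There it pops the whole stack and runs $D_j$ on the popped letters. It enters the leaf if $D_j$ accepts, and a sink otherwise. In both automata, all edges other than self-loops at nodes have priority $1$. Input letters simply select edges, and spare letters duplicate an edge.

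\begin{lemma}\label{lem:reduction}
$L(\mathcal T)\le L(\PD)$ iff some word is accepted by all of $D_1,\dots,D_m$.
\end{lemma}

\begin{proof}
Given such a word, put it on the stack and then copy the path of $\mathcal T$, inserting the test when a leaf is entered. This is a reduction.

For the converse, let $\Phi_k(K)=K_1^+\cap K_1^-$, with layers taken for $k$. Let $T_h$ and $E_h$ be the path spaces of $\mathcal T$ and $\PD$. For $i=h,\dots,1$, put $T_{i-1}=\Phi_{i+1}(T_i)$ and $E_{i-1}=\Phi_{i+1}(E_i)$. By Lemma~\ref{lem:layers}(4), a reduction maps $T_0$ into $E_0$. A node of depth less than $i$ has descendants of both signs at depth $i$. By downward induction, $T_i$ therefore contains every path that stays at depth at most $i$. So $T_0$ contains the positive path that stays at the root. Hence $E_0$ contains a positive path, and this path must visit the root.

We claim that a path in $E_i$ visits no node deeper than $i$, and that if it visits a node $v$ of depth $i$, then the stack it built is accepted by every DFA at or below $v$. For $i=0$ this proves the lemma. The claim is clear for $i=h$. Assume it for some $i\ge1$, and let a path in $E_{i-1}$ visit a node $v$ of depth at least $i-1$. Its prefix up to $v$ determines a cylinder of $E_i$ that is $(i+1,s)$-hard for both signs $s$. Every path in this cylinder eventually stays in the sink or at one node of depth at most $i$. The paths that stay at such a state form a space that reduces to $P_{i+1}^{-s}$, unless the state is a node of depth $i$ and sign $s$. By Lemma~\ref{lem:baire}, the cylinder thus contains paths through nodes of depth $i$ of both signs. So $v$ has depth $i-1$, and both of its children are visited by paths in $E_i$ that built the same stack. The claim for $i-1$ follows.\qed
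\end{proof}

\begin{theorem}\label{thm:lower}
Wadge reducibility between DPDAs is PSPACE-complete, even for parity automata of which the first is finite. For every fixed number $d\ge1$ of colours it is P-complete. Unless the Exponential Time Hypothesis fails, it cannot be decided in time $f(d)\,n^{o(2^d)}$ for any computable $f$.
\end{theorem}

\begin{proof}
The upper bounds are in Theorem~\ref{thm:main}. Nonemptiness of an intersection of DFAs is PSPACE-hard~\cite{Kozen}. We make their number a power of two by repetition and apply Lemma~\ref{lem:reduction}.

Emptiness of context-free grammars is P-hard~\cite{JL}. A B\"uchi DPDA can read the rules of a leftmost derivation and enter an accepting loop once the derivation is complete. Its language reduces to the empty language iff the grammar generates no word.

Finally, the existence of an $m$-clique reduces to the intersection of $m$ DFAs of polynomial size. They read a list of $m$ vertices, and the $j$th DFA checks that the $j$th vertex is adjacent to all later ones. The resulting automata satisfy $2^d=O(m)$. Under the Exponential Time Hypothesis, $m$-clique has no algorithm running in time $f(m)\,n^{o(m)}$~\cite{CHKX}.\qed
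\end{proof}

\section{Related Work}\label{sec:related}

The plan of our algorithm is taken from Amram et al.~\cite{ABFTVW}: prove a delay property, classify the SCCs, and solve the remaining weak problem by backward induction. Their games are finite, and they do not consider Wadge reducibility or stacks.

Level, rank and derivative correspond to the chains, superchains and derivation of Wagner~\cite{Wagner}. Finkel~\cite{Fin01} extended these to superchains of length below $\omega^2$, in order to decide the hierarchy for one blind counter. This is the closest earlier algorithm, and it also yields winning strategies. The Borel Wadge degrees were classified by Wadge~\cite{Wadge}; see also Duparc~\cite{Dup01}. Section~\ref{sec:invariants} restates an initial part of that classification in the form that we need, and we do not claim it as new. The bound $\omega^\omega$ on the coefficients for DPDAs is due to Duparc~\cite{DFR,Dup03}. Our contribution is their computation and its complexity.

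For arbitrary DPDAs, Linna~\cite{Linna} decided equivalence to a B\"uchi DPDA, and L\"oding~\cite{Loding} presents a solution of the parity index problem, also described in Repke's thesis. These questions concern hardness for the spaces $P_k^s$, and they lead to games with a single stack. Selivanov studied the Wadge degrees of deterministic Turing machines~\cite{Sel03} and of deterministic visibly pushdown automata~\cite{Sel23}. Murlak~\cite{Murlak} decided Wadge reducibility for deterministic tree automata. For nondeterministic pushdown automata, even the Borel class is undecidable~\cite{FinSurvey}.

Several of our tools are standard. Lemma~\ref{lem:lift} is an analogue of Saint Raymond's theorem on Borel classes under compact quotients~\cite{SR}. Steps of a run were already used by Linna~\cite{Linna}. Head graphs and finite automata for sets of configurations come from pushdown model checking~\cite{BEM,EHRS}. The recursion in Lemma~\ref{lem:marks} resembles the computation of the index of a finite automaton~\cite{CM}. The bound $\omega^\omega$ also holds for the ranks of automatic well-founded partial orders~\cite{KM}.

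\section{Conclusion}\label{sec:conclusion}

We have shown that the Wadge hierarchy of deterministic context-free $\omega$-languages is decidable, and that comparing two automata is PSPACE-complete. Because the game is separated, the two stacks never have to be analysed together. The delay property reduces the analysis of each stack to marks on SCCs and to ordinal arithmetic. The hardness comes from nested derivatives, and it disappears when the number of colours is fixed.

Our algorithm decides whether a reduction exists, but it does not construct one. It would be useful to know which transducers suffice to implement these reductions. Two further directions are higher-order pushdown automata, and partitions into more than two classes, for which Wadge's Lemma is not available in the form that we used.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:hard}

We use throughout that every nonempty cylinder of $P_k^s$ is a copy of $P_k^s$.

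\begin{proof}[of Lemma~\ref{lem:baire}]
Let $f$ reduce $P_k^s$ to $K$. The sequences with $\limsup$ equal to $k$ are comeager and have sign $s$. They are covered by the preimages of the given closed sets. By the Baire Category Theorem, one of these preimages contains a nonempty cylinder. This proves the first claim.

The second claim is clear for $k=1$. For $k>1$, the points of sign $s$ in $P_k^{-s}$ are covered by the sets $u\{1,\dots,k-1\}^\omega$, which are copies of $P_{k-1}^s$. If $P_k^{-s}$ were $(k,s)$-hard, we would get $P_{k-1}^{-s}\le P_k^s\le P_{k-1}^s$. This contradicts the claim for $k-1$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:travel}]
Choose dense open sets $O_0,O_1,\dots$ in $K$ whose intersection contains only points of sign $s$. We read $x\in\{1,\dots,k+1\}^\omega$ and output longer and longer prefixes of points of $K$. Phase $0$ begins at the start, and phase $j$ begins after the $j$th occurrence of the letter $k+1$. At the beginning of phase $j$, properly extend the output so that its cylinder is nonempty and contained in $O_j$. Fix a reduction $f$ from $P_k^{-s}$ to that cylinder. During the phase, feed the letters that are read to $f$. After each letter, output one more letter of the image if that letter is already determined.

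This defines a continuous map. If there are infinitely many phases, the output lies in every $O_j$ and has sign $s$. Otherwise it is the image of a suffix of $x$ under the last reduction. In both cases it has the sign of $x$ in $P_{k+1}^s$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lift}]
Let $g$ reduce $K$ onto $K'$. Clearly $K'$ is $(k,s)$-hard if $K$ is. Suppose that $K$ is not, so that there is a reduction $f:K\to P_k^{-s}$. For $y\in K'$, let
\[ \ell(y)=\min\{\limsup f(x)\mid g(x)=y\}. \]
Then $y$ has sign $-s$ iff $k-\ell(y)$ is even. The set $\{y\mid\ell(y)\le i\}$ is the image under $g$ of a countable union of compact sets. So it equals $\bigcup_j H_{i,j}$ for some closed sets $H_{i,j}$.

Read $y$ and keep a counter $j_i$, initially $0$, for each $1\le i<k$. After each letter, increment $j_i$ if the current prefix has no extension in $H_{i,j_i}$. Output $i+1$ for the greatest $i$ whose counter has just moved, and output $1$ if none has. The $i$th counter moves infinitely often iff $\ell(y)>i$. So the output has $\limsup$ equal to $\ell(y)$, and $K'\le P_k^{-s}$. By Lemma~\ref{lem:baire}, $K'$ is not $(k,s)$-hard.\qed
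\end{proof}

\section{Proofs of Lemma~\ref{lem:layers} and Theorem~\ref{thm:compare}}\label{app:layers}

\begin{proof}[of Lemma~\ref{lem:layers}]
(1) A successor step removes a relatively open set, so the layers are closed. By definition $K^s_{\alpha+1}\subseteq K_\alpha^{-s}$, and hence $K_\lambda^+=K_\lambda^-$ at limits. This gives $K^s_{\alpha+1}\subseteq K^s_\alpha$ when $\alpha$ is $0$ or a limit. For successor $\alpha$, that inclusion follows by induction, since the successor step is monotone.

(2) The range of any reduction from $P_k^s$ to $K_\alpha^{-s}$ lies in $K^s_{\alpha+1}$. The other direction is immediate.

(3) This follows by induction, since the successor step depends only on arbitrarily small cylinders around a point.

(4) The inclusion follows by induction, by composing reductions with $f$. Let $f$ be onto. At limits, equality follows from the compactness of the fibres. Let $y\in(K')^s_{\alpha+1}$, and let $O$ be a cylinder of $K'$ containing $y$. By induction, $f$ maps $f^{-1}(O)\cap K^{-s}_\alpha$ onto $O\cap(K')^{-s}_\alpha$. So the former set is $(k,s)$-hard, by Lemma~\ref{lem:lift}. By (2) and (3), $f^{-1}(O)$ meets $K^s_{\alpha+1}$. Thus $y$ lies in the closure of the compact set $f(K^s_{\alpha+1})$, and so in that set.

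(5) A decreasing sequence of closed sets stabilizes at a countable stage. By (1), all later layers then equal one set $H$. Every nonempty cylinder of $H$ is $(k,+)$-hard and $(k,-)$-hard. If $H\neq\emptyset$, then by the Baire property one sign is comeager in some nonempty cylinder of $H$. By Lemma~\ref{lem:travel}, the level of $K$ would exceed $k$.\qed
\end{proof}

The next lemma lets the responding player stay in $H'$ for as long as the opponent stays in $H$, and switch to another reduction afterwards.

\begin{lemma}\label{lem:switch}
Let $H\subseteq K$ and $\emptyset\ne H'\subseteq K'$ be closed, with $H\le H'$. Suppose that every point of $K\setminus H$ lies in a cylinder of $K$ that reduces to every cylinder of $K'$ meeting $H'$. Then $K\le K'$.
\end{lemma}

\begin{proof}
By compactness, a cylinder disjoint from $H$ is a finite disjoint union of cylinders with the stated property. So it has that property itself. This settles the case $H=\emptyset$.

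Otherwise let $f$ reduce $H$ to $H'$. For a prefix $u$ of a point of $H$, let $w(u)$ be the longest common prefix, of length at most $|u|$, of all points of $f(H\cap u\Sigma^\omega)$. The set $K\setminus H$ is partitioned by the cylinders $K\cap ub\Sigma^\omega$, where $b$ is a letter, $u$ is a prefix of a point of $H$, and $ub$ is not. Extend $f$ to each such cylinder by a reduction into the cylinder of $K'$ given by $w(u)$, which meets $H'$.

The extension preserves signs and is continuous outside $H$. Let $x\in H$, and let $v$ be a prefix of $f(x)$. Whenever $u$ extends a long enough prefix of $x$, the word $w(u)$ extends $v$. So the extension is continuous at $x$ as well.\qed
\end{proof}

\begin{lemma}\label{lem:dominate}
For any fixed $k$, if $K_\alpha^{-s}=\emptyset$ and $(K')_\alpha^s\ne\emptyset$, then $K\le K'$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all spaces and both signs. If $\alpha=0$, then $K=\emptyset$. If $\alpha$ is a limit, compactness gives the hypothesis at a smaller index. Let $\alpha=\beta+1$, and put $H=K^s_\beta$ and $H'=(K')^{-s}_\beta$. By Lemma~\ref{lem:layers}(2) and Wadge's Lemma, $H\le P_k^s\le H'$. A cylinder $O$ disjoint from $H$ has $O^s_\beta=\emptyset$, and a cylinder $O'$ meeting $H'$ has $(O')_\beta^{-s}\ne\emptyset$. So $O\le O'$ by induction, and Lemma~\ref{lem:switch} applies.\qed
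\end{proof}

\begin{proof}[of Theorem~\ref{thm:compare}]
We use induction on the level of $K$. The claim is clear if either space is empty. Otherwise let $k,k'$ be the two levels, and let $\alpha,\alpha'$ be the respective greater ranks. These pairs give the leading terms of the two ordinals in base $\omega_1$.

Suppose that $(k,\alpha)$ is lexicographically smaller than $(k',\alpha')$. If $k<k'$, then $K\le P_{k'}^s\le K'$ for some $s$. If $k=k'$, then $K\le K'$ by Lemma~\ref{lem:dominate} at index $\alpha'$. In both cases $K'\not\le K$, since reductions preserve hardness and nonempty layers. By symmetry, we may now assume that $k=k'$ and $\alpha=\alpha'$. There are three cases.

First, let $K_\alpha^{-s}=\emptyset$ for some $s$, so that $K$ has type $s$ and $\ord(K)\le\ord(K')$. By Lemmas~\ref{lem:dominate} and~\ref{lem:layers}(4), $K\le K'$ iff $(K')^s_\alpha\ne\emptyset$. This fails exactly when the ordinals are equal and $K'$ has type $-s$.

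Second, let both layers of index $\alpha$ be nonempty in $K$, but only one in $K'$. Then $K\not\le K'$. Also $\ord(K)\ge\ord(K')$, and in case of equality $\type(K)=\pm\ne\type(K')$.

Third, let all four layers be nonempty. By induction, it suffices to show that $K\le K'$ iff $\partial K\le\partial K'$. One direction is Lemma~\ref{lem:layers}(4). For the other, every point outside $\partial K$ lies in a cylinder $O$ with an empty layer of index $\alpha$. By Lemma~\ref{lem:dominate}, $O$ reduces to $K'$ and to every cylinder meeting $\partial K'$. If $\partial K'\neq\emptyset$, apply Lemma~\ref{lem:switch}. If $\partial K'=\emptyset$, then $\partial K=\emptyset$, so $K$ is a finite disjoint union of such cylinders $O$, and again $K\le K'$.\qed
\end{proof}

\section{Proof of Proposition~\ref{prop:rank}}\label{app:rank}

Let $\Omega$ be the set of nonzero ordinals below $\omega_1^\omega$ whose last coefficient in base $\omega_1$ is a successor. Equivalently, $\Omega$ omits exactly $0$ and the limits of cofinality $\omega$. If the greater rank of $K$ is a limit $\lambda$, then $K_\lambda^+=K_\lambda^-$, so $\partial K\ne\emptyset$. Hence $\ord(K)\in\Omega$ for every nonempty $K$ of finite level. We show that every member of $\Omega$ is attained with type $+$.

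Fix $k$. Call $E$ a \emph{$(\beta,s)$-space} if it has level $k$, $E^s_\beta\ne\emptyset$ and $E_\beta^{-s}=\emptyset$. Thus $P_k^s$ is a $(1,s)$-space. Let $\alpha\ge1$ be countable, and assume that $(\beta,s)$-spaces exist for both signs and all successors $\beta\le\alpha$. Choose successors $\beta_0\le\beta_1\le\cdots$ with supremum $\alpha$. Let $E_i$ be the disjoint union of a $(\beta_i,+)$-space and a $(\beta_i,-)$-space, coded in binary. For a nonempty $H$ of level at most $k$ and a fresh letter $\#$, put
\[ K=H\cup\bigcup\{u\#E_{|u|}\mid u\text{ is a prefix of a point of }H\}, \]
with the inherited signs. This set is closed, and its pieces $u\#E_{|u|}$ are clopen in it. For each successor $\beta\le\alpha$, the pieces with large $|u|$ meet both layers of index $\beta$. Since layers are closed, $H\subseteq K_\alpha^+\cap K_\alpha^-$. No point of a piece lies in both layers of index $\alpha$, or in a layer of index $\alpha+1$. By Lemma~\ref{lem:baire}, $K$ has level $k$, and $K_\alpha^{-s}$ is $(k,s)$-hard iff $H$ is.

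Taking $H=P_k^s$ gives an $(\alpha+1,s)$-space. By induction, such spaces exist for all countable successors. Taking $H$ of level below $k$ gives $\partial K=H$, so $\ord(K)=\omega_1^{k-1}\cdot\alpha+\ord(H)$ and $\type(K)=\type(H)$. Building from the last term of the normal form to the first, we attain every member of $\Omega$ with type $+$.

A nonempty closed subset of $\Sigma^\omega$ is a retract of $\Sigma^\omega$, so each of these spaces is equivalent to a Borel language. The languages of finite level are closed downwards under $\le$. By Theorem~\ref{thm:compare}, their non-self-dual pairs are ordered like $\Omega$, and a self-dual degree lies just above the pair with the same ordinal. The map in Proposition~\ref{prop:rank} is the order isomorphism from $\Omega$ onto the nonzero ordinals below $\omega_1^\omega$, and so it gives the Wadge rank.\qed

\end{document}
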